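\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\CC}{\widetilde{C}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Lattice complements for syzygies]{Lattice complements for syzygies of sequentially Cohen--Macaulay monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

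\begin{document}

\begin{abstract}
The multigraded Betti numbers of a monomial ideal are indexed by its lcm lattice. Faridi asked whether a nonzero Betti number in homological degree $a+b$ at the top of this lattice forces nonzero Betti numbers in degrees $a$ and $b$ at two complementary elements. We answer this question affirmatively for all sequentially Cohen--Macaulay monomial ideals, over any field and for any number of summands, extending the result of Faridi for simplicial forests. For arbitrary monomial ideals, we obtain the same answer when $a+b$ is the height of the ideal, and when one of the two degrees is realized by a Cohen--Macaulay restriction. The question is not settled here in full generality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $S=\kk[x_1,\dots,x_n]$ be a polynomial ring over a field. For a proper monomial ideal $I\subset S$, the \emph{lcm lattice} $L_I$ consists of the least common multiples of all sets of minimal generators of $I$, ordered by divisibility. Its least element is $1$, and we write $m_I$ for its greatest element. Gasharov, Peeva and Welker~\cite{GPW} introduced this lattice and showed that the multigraded Betti numbers $\beta_{i,m}(S/I)$ are the Betti numbers of its lower intervals. Two elements of $L_I$ are \emph{complements} if their join is $m_I$ and their meet is $1$.

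Homology and complementation are closely related. By a theorem of Bj\"orner~\cite{Bjorner}, which refines one of Crapo~\cite{Crapo}, the proper part of a finite lattice is contractible as soon as some element has no complement. Thus, if a Betti number at $m_I$ is nonzero, then every element of $L_I$ has a complement. In her work on the subadditivity of syzygies, Faridi~\cite{Faridi19} asked whether complements can be found that carry syzygies of prescribed homological degrees.

\begin{question}[Faridi]
Suppose that $\beta_{a+b,m_I}(S/I)\neq0$ with $a,b>0$. Are there complements $m,m'\in L_I$ such that $\beta_{a,m}(S/I)\ne0$ and $\beta_{b,m'}(S/I)\neq0$?
\end{question}

Faridi~\cite{Faridi19} gave a positive answer for facet ideals of simplicial forests. Faridi and Shahada~\cite{FS} recast the question as a problem about breaking up cycles of simplicial complexes, and treated the largest homological degree that the degrees of the generators allow. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker~\cite{ABHMW} proved subadditivity for all monomial ideals. Their argument produces elements $m,m'$ with the required Betti numbers and with join $m_I$, but it does not control their meet. In this paper, we answer the question for every sequentially Cohen--Macaulay ideal.

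\begin{thm}\label{thm:main}
Let $I$ be a monomial ideal with $\beta_{k,m_I}(S/I)\neq0$, and let $k=a_1+\dots+a_r$ with all $a_i>0$. Assume that $S/I$ is sequentially Cohen--Macaulay, or that $k$ is the height of $I$. Then there are at least $k!/(a_1!\cdots a_r!)$ tuples $(m_1,\dots,m_r)$ of elements of $L_I$ such that:
\begin{enumerate}
\item $\beta_{a_i,m_i}(S/I)\neq0$ for all $i$;
\item $m_1\vee\dots\vee m_r=m_I$;
\item $m_i\wedge m_j=1$ for all $i\neq j$.
\end{enumerate}
\end{thm}

The conventions and standard results behind this statement are collected in Section~\ref{sec:prelim}.

The case $r=2$ is Faridi's question. Facet ideals of simplicial forests are sequentially Cohen--Macaulay~\cite{Faridi04}, so Theorem~\ref{thm:main} contains the forest case. It also covers all Cohen--Macaulay monomial ideals, in particular the Artinian ones, and the Stanley--Reisner ideals of all shellable complexes, pure or not. The height of $I$ is the smallest homological degree in which a Betti number at $m_I$ can be nonzero. Hence the second hypothesis treats, for every monomial ideal, the extreme opposite to the one in~\cite{FS}. The lower bound on the number of tuples is attained when $I$ is generated by $k$ variables.

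Our second result places the Cohen--Macaulay hypothesis on one of the two pieces rather than on the whole ideal. That piece can then be prescribed. For $m\in L_I$, let $I_{\le m}$ be the ideal generated by the minimal generators of $I$ that divide $m$.

\begin{thm}\label{thm:local}
Let $I$ be a monomial ideal with $\beta_{a+b,m_I}(S/I)\neq0$, where $a,b>0$. Let $m\in L_I$ be such that $\beta_{a,m}(S/I)\neq0$ and $S/I_{\le m}$ is Cohen--Macaulay. Then $m$ has a complement $m'\in L_I$ with $\beta_{b,m'}(S/I)\neq0$.
\end{thm}

For example, Theorem~\ref{thm:local} applies when $m$ is a product of $a$ pairwise coprime minimal generators and no other minimal generator divides $m$. The two theorems do not cover every ideal (see Example~\ref{ex:limit}), and we leave the general question open.

To prove Theorem~\ref{thm:main}, we look for a facet $\Phi$ of the Stanley--Reisner complex that occurs in a cycle. Such a facet gives a map from a Koszul complex to the minimal resolution of $S/I$. Splitting the Koszul complex into tensor factors yields syzygies whose multidegrees can overlap only inside $\Phi$, which gives the condition on meets. The remaining difficulty is to show that these syzygies can be chosen so that they also cover $\Phi$. For this we multiply them in the resolution. Products on free resolutions go back to Buchsbaum and Eisenbud~\cite{BE} and were studied in the multigraded setting by Katth\"an~\cite{Katthan}. The closest precedent for this step is~\cite{ABHMW}, where a shuffle product is used to reach the top of the lattice.

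Throughout the paper, homology is reduced and has coefficients in $\kk$. We write $[n]=\{1,\dots,n\}$ and $\mm=(x_1,\dots,x_n)$. For $W\subseteq[n]$, we let $x_W=\prod_{j\in W}x_j$ and denote its multidegree by $\one_W$.

\section{Lcm lattices}\label{sec:prelim}

This section recalls the facts about monomial ideals that we need. A general reference is~\cite{MS}.

Polarization preserves the lcm lattice together with the Betti numbers attached to its elements~\cite{GPW}. It also preserves the height, the Cohen--Macaulay property and the sequentially Cohen--Macaulay property~\cite{Faridi06}, and it commutes with passing from $I$ to $I_{\le m}$. Discarding variables that divide no minimal generator changes none of these. We therefore assume from now on that $I$ is squarefree and that $m_I=x_{[n]}$.

\begin{definition}
The \emph{Stanley--Reisner complex} of $I$ is $\Gamma=\{G\subseteq[n]\mid x_G\notin I\}$. For $W\subseteq[n]$, we write $\Gamma_W=\{G\in\Gamma\mid G\subseteq W\}$ and $\beta_{i,W}=\beta_{i,x_W}(S/I)$. The \emph{pure $j$-skeleton} $\Gamma^{[j]}$ is the subcomplex generated by the $j$-dimensional faces of $\Gamma$.
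\end{definition}

The height of $I$ is $n-\dim\Gamma-1$. Every multidegree with a nonzero Betti number belongs to $L_I$, and in particular it is squarefree. The meet of two elements of $L_I$ is the least common multiple of the minimal generators dividing both. Consequently, for $x_W,x_{W'}\in L_I$,
\begin{equation}\label{eq:meet}
x_W\vee x_{W'}=x_{W\cup W'},\qquad\text{and}\qquad x_W\wedge x_{W'}=1\iff W\cap W'\in\Gamma .
\end{equation}

Let $\Lambda$ be the Koszul complex on $x_1,\dots,x_n$, with basis $(e_A)_{A\subseteq[n]}$. We use Hochster's formula in the following form.

\begin{theorem}[Hochster, see~\cite{MS}]\label{thm:hochster}
For all $i$ and all $W\subseteq[n]$, we have $\beta_{i,W}=\dim\HH_{|W|-i-1}(\Gamma_W)$. More precisely, the part of $(S/I)\otimes\Lambda$ of multidegree $\one_W$ is isomorphic to the reduced cochain complex of $\Gamma_W$. Up to sign, the isomorphism sends $x_G\otimes e_{W\setminus G}$ to the indicator cochain $\delta_G$ of the face $G$.
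\end{theorem}

By Reisner's criterion, a Cohen--Macaulay complex is pure and has no homology below its dimension. We also need two other characterizations.

\begin{theorem}[Duval~\cite{Duval}]\label{thm:duval}
The ring $S/I$ is sequentially Cohen--Macaulay if and only if $\Gamma^{[j]}$ is Cohen--Macaulay for all $-1\le j\le\dim\Gamma$.
\end{theorem}

\begin{theorem}[Eagon and Reiner~\cite{ER}]\label{thm:er}
A simplicial complex $\Sigma$ on $W$ is Cohen--Macaulay if and only if the ideal $(x_{W\setminus\Psi}\mid\Psi\in\Sigma)$ has a linear resolution.
\end{theorem}

\section{Key definition for the splitting}\label{sec:key}

We now introduce the faces of $\Gamma$ along which a syzygy will be split.

\begin{definition}
An \emph{anchor} of $\Gamma$ is a facet $\Phi$ that has a nonzero coefficient in some cycle of dimension $|\Phi|-1$. Its \emph{degree} is $n-|\Phi|$.
\end{definition}

\begin{remark}
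A facet occurs in no boundary. By Theorem~\ref{thm:hochster}, an anchor of degree $k$ thus forces $\beta_{k,[n]}\neq0$. We do not require $\Phi$ to have the largest dimension among the facets.
\end{remark}

The next statement is the main step of the paper. It holds for every squarefree monomial ideal.

\begin{proposition}\label{prop:split}
Let $\Phi$ be an anchor of $\Gamma$, and let $[n]\setminus\Phi=A_1\sqcup\dots\sqcup A_r$ with all $A_i$ nonempty. Then there are sets $W_1,\dots,W_r$ such that
\[
A_i\subseteq W_i\subseteq A_i\cup\Phi,\qquad \beta_{|A_i|,W_i}\neq0,\qquad W_1\cup\dots\cup W_r=[n].
\]
\end{proposition}

\begin{example}\label{ex:pentagon}
Let $\Gamma$ be the pentagon with edges $12,23,34,45,15$, so that
\[
I=(x_1x_3,\ x_1x_4,\ x_2x_4,\ x_2x_5,\ x_3x_5).
\]
The edge $\Phi=12$ is an anchor of degree $3$. Take $A_1=4$ and $A_2=35$. The first two conditions of Proposition~\ref{prop:split} leave the choices $W_1\in\{14,24\}$ and $W_2\in\{135,235\}$. Only $(14,235)$ and $(24,135)$ satisfy the third condition. This shows that the sets $W_i$ cannot be chosen independently of each other.
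\end{example}

\begin{example}
Let $\Gamma$ consist of three isolated vertices, so that $I=(x_1x_2,x_1x_3,x_2x_3)$. The vertex $\Phi=1$ is an anchor of degree $2$. For $A_1=2$ and $A_2=3$, we must take $W_1=12$ and $W_2=13$. Hence the sets $W_i$ may have to overlap inside $\Phi$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Section~\ref{subsec:lift}, we map a Koszul complex into the minimal resolution of $S/I$ and show that its top generator goes to a minimal syzygy. In Section~\ref{subsec:product}, we factor a monomial multiple of this syzygy up to homotopy, which proves Proposition~\ref{prop:split}. In Section~\ref{subsec:anchors}, we show that the hypotheses of Theorem~\ref{thm:main} provide an anchor.

Let $(F,\partial)$ be the minimal multigraded free resolution of $S/I$, with $F_0=S$, and fix a homogeneous basis of each $F_i$. In the first two subsections, $\Phi$ is an anchor, $N=[n]\setminus\Phi$ and $k=|N|$.

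\subsection{Koszul lift}\label{subsec:lift}

For $A\subseteq N$, let $K(A)\subseteq\Lambda$ be the Koszul complex on the variables $x_j$ with $j\in A$. Then $K(N)$ is the minimal resolution of $S/\pp$, where $\pp=(x_j\mid j\in N)$. As $\Phi$ is a facet, $x_jx_\Phi\in I$ for every $j\in N$. Multiplication by $x_\Phi$ is therefore a well-defined map $S/\pp\to S/I$. We lift it to a chain map
\[
\iota\colon K(N)\longrightarrow F
\]
that is homogeneous of multidegree $\one_\Phi$ and is multiplication by $x_\Phi$ in homological degree $0$. Thus $\iota(e_A)$ has homological degree $|A|$ and multidegree $\one_{A\cup\Phi}$.

\begin{lemma}\label{lem:lift}
We have $\iota(e_N)\notin\mm F_k$.
\end{lemma}

\begin{proof}
Both resolutions are minimal, so $\iota\otimes\kk$ is the map $\Tor(S/\pp,\kk)\to\Tor(S/I,\kk)$ induced by multiplication by $x_\Phi$. The space $\Tor_k(S/\pp,\kk)$ is spanned by $e_N$. It suffices to show that the induced map on $\Tor_k$ is nonzero, and we compute it using $\Lambda$.

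The element $1\otimes e_N$ is a cycle of $(S/\pp)\otimes\Lambda$. Its image in $(S/I)\otimes\Lambda$ is $x_\Phi\otimes e_N$, which corresponds to the cochain $\pm\delta_\Phi$ by Theorem~\ref{thm:hochster}. Coboundaries vanish on cycles, whereas $\delta_\Phi$ is nonzero on some cycle because $\Phi$ is an anchor. Hence the image is nonzero in homology.
\end{proof}

By Lemma~\ref{lem:lift}, some basis element $u$ of $F_k$ occurs in $\iota(e_N)$ with a nonzero scalar coefficient $c$. The multidegree of $u$ is $\one_{[n]}$. Let $\varepsilon\colon F_k\to S$ be the $S$-linear map that extracts the coefficient of $u$.

\begin{lemma}\label{lem:epsilon}
The map $\varepsilon$ has the following properties:
\begin{enumerate}
\item $\varepsilon(v)=0$ for every homogeneous $v\in F_k$ whose multidegree has a zero coordinate;
\item $\varepsilon\circ\partial=0$ on $F_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
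If $v$ is homogeneous of multidegree $\mathbf d$, then $\varepsilon(v)$ is homogeneous of multidegree $\mathbf d-\one_{[n]}$. It vanishes when this vector has a negative coordinate, which gives (1).

For (2), let $v$ be a basis element of $F_{k+1}$. Its multidegree is $\one_W$ for some $W\subseteq[n]$. If $W\neq[n]$, then $\varepsilon(\partial v)=0$ by (1). If $W=[n]$, then $\varepsilon(\partial v)$ is a scalar, and it is zero by the minimality of $F$.
\end{proof}

\subsection{Products}\label{subsec:product}

The tensor power $F^{\otimes r}$ over $S$ is a complex of free modules with zeroth homology $S/I$. By the comparison theorem, there is a chain map
\[
\mu\colon F^{\otimes r}\longrightarrow F
\]
that preserves multidegrees and is the identity of $S$ in homological degree $0$. We need no associativity or commutativity of $\mu$.

\begin{lemma}\label{lem:product}
If $N=A_1\sqcup\dots\sqcup A_r$, then
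\[
\varepsilon\Big(\mu\big(\iota(e_{A_1})\otimes\dots\otimes\iota(e_{A_r})\big)\Big)=\pm\,c\,x_\Phi^{\,r-1}.
\]
\end{lemma}

\begin{proof}
Let $P=K(A_1)\otimes\dots\otimes K(A_r)$, and let $w\colon P\to K(N)$ be the isomorphism of complexes given by the exterior product. Consider the two chain maps
\[
f=\mu\circ(\iota\otimes\dots\otimes\iota)\qquad\text{and}\qquad g=x_\Phi^{\,r-1}\cdot(\iota\circ w)
\]
from $P$ to $F$. Both are homogeneous of multidegree $r\one_\Phi$, and both are multiplication by $x_\Phi^{\,r}$ in homological degree $0$. Since $P$ is a complex of free modules and $F$ is a resolution, there is an $S$-linear homotopy $h$, homogeneous of multidegree $r\one_\Phi$, with
\[
f-g=\partial h+h\partial .
\]

We evaluate this identity at $t=e_{A_1}\otimes\dots\otimes e_{A_r}$ and apply $\varepsilon$. First, $\varepsilon(\partial h(t))=0$ by Lemma~\ref{lem:epsilon}(2). Next, $\partial t=\sum_{j\in N}\pm x_jt_j$, where $t_j$ is obtained from $t$ by removing the index $j$. The element $h(t_j)$ has multidegree $\one_{N\setminus\{j\}}+r\one_\Phi$, whose $j$th coordinate is zero. By Lemma~\ref{lem:epsilon}(1),
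\[
\varepsilon(h(\partial t))=\sum_{j\in N}\pm x_j\,\varepsilon(h(t_j))=0 .
\]
Therefore $\varepsilon(f(t))=\varepsilon(g(t))=\pm x_\Phi^{\,r-1}\varepsilon(\iota(e_N))=\pm c\,x_\Phi^{\,r-1}$.
\end{proof}

We can now split the syzygy attached to an anchor.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Expand each $\iota(e_{A_i})$ in the basis of $F_{|A_i|}$. By Lemma~\ref{lem:product} and multilinearity, there are basis elements $v_1,\dots,v_r$, with $v_i$ occurring in $\iota(e_{A_i})$, such that
\[
\varepsilon\big(\mu(v_1\otimes\dots\otimes v_r)\big)\neq0 .
\]
Let $\one_{W_i}$ be the multidegree of $v_i$. Then $\beta_{|A_i|,W_i}\neq0$. Moreover, $W_i\subseteq A_i\cup\Phi$, because $\iota(e_{A_i})$ has multidegree $\one_{A_i\cup\Phi}$.

The element $\mu(v_1\otimes\dots\otimes v_r)$ has multidegree $\one_{W_1}+\dots+\one_{W_r}$. By Lemma~\ref{lem:epsilon}(1), this vector has no zero coordinate, so $W_1\cup\dots\cup W_r=[n]$. Finally, an element of $A_i$ lies in no $W_j$ with $j\neq i$, and hence $A_i\subseteq W_i$.
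\end{proof}

\subsection{Existence of anchors}\label{subsec:anchors}

It remains to produce an anchor of the correct degree.

\begin{proposition}\label{prop:exists}
Suppose that $\beta_{k,[n]}\neq0$. If $S/I$ is sequentially Cohen--Macaulay, or if $k$ is the height of $I$, then $\Gamma$ has an anchor of degree $k$.
\end{proposition}

\begin{proof}
Put $\rho=n-k-1$. By Theorem~\ref{thm:hochster}, there is a $\rho$-cycle $\gamma$ of $\Gamma$ that is not a boundary. We must show that one of its faces is a facet of $\Gamma$. If $k$ is the height of $I$, then $\rho=\dim\Gamma$, and all its faces are facets.

Now let $S/I$ be sequentially Cohen--Macaulay, and suppose that no face of $\gamma$ is a facet. Each face of $\gamma$ then lies in a face of dimension $\rho+1$, so $\gamma$ is a cycle of $\Gamma^{[\rho+1]}$. By Theorem~\ref{thm:duval}, this complex is Cohen--Macaulay of dimension $\rho+1$. Thus $\HH_\rho(\Gamma^{[\rho+1]})=0$ and $\gamma$ is a boundary, a contradiction.
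\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an anchor $\Phi$ of degree $k$ by Proposition~\ref{prop:exists}. For each ordered partition $[n]\setminus\Phi=A_1\sqcup\dots\sqcup A_r$ with $|A_i|=a_i$, take $W_1,\dots,W_r$ as in Proposition~\ref{prop:split} and set $m_i=x_{W_i}$. Condition (1) holds, and in particular $m_i\in L_I$. The sets $W_i$ cover $[n]$, and for $i\neq j$ the set $W_i\cap W_j\subseteq\Phi$ is a face of $\Gamma$. Conditions (2) and (3) follow from~\eqref{eq:meet}. Since $A_i=W_i\setminus\Phi$, the $k!/(a_1!\cdots a_r!)$ ordered partitions give distinct tuples.
\end{proof}

In the topological language of~\cite{FS}, we obtain that the top-dimensional homology of an arbitrary complex can always be broken up.

\begin{corollary}
Let $\Gamma$ be a simplicial complex of dimension $\rho$ on $[n]$ with $\HH_\rho(\Gamma)\neq0$, and let $a+b=n-\rho-1$ with $a,b>0$. Then there are sets $C,D$ with $C\cup D=[n]$ and $C\cap D\in\Gamma$ such that
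\[
\HH_{|C|-a-1}(\Gamma_C)\neq0\qquad\text{and}\qquad\HH_{|D|-b-1}(\Gamma_D)\neq0 .
\]
\end{corollary}

\begin{proof}
Any face of a nonzero $\rho$-cycle is an anchor of degree $a+b$. Apply Proposition~\ref{prop:split} with $r=2$, and then Theorem~\ref{thm:hochster}.
\end{proof}

\section{Complements of Cohen--Macaulay restrictions}\label{sec:local}

We conclude with Theorem~\ref{thm:local}, which needs no anchor. The idea is to use the linear resolution of Theorem~\ref{thm:er} to resolve the chain complex of $\Gamma$ by chain complexes of induced subcomplexes.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $m=x_W$, and put $U=[n]\setminus W$ and $\rho=n-a-b-1$. By Theorem~\ref{thm:hochster}, $\HH_\rho(\Gamma)\ne0$. The complex $\Gamma_W$ is Cohen--Macaulay and $\HH_{|W|-a-1}(\Gamma_W)\neq0$, so all its facets have exactly $d=|W|-a$ vertices.

Let $J=(x_{W\setminus\Psi}\mid\Psi\in\Gamma_W)\subseteq\kk[x_j\mid j\in W]$. For $\psi\subseteq W$, we have $x_{W\setminus\psi}\in J$ if and only if $\psi\in\Gamma_W$. Let $E\to J$ be the minimal multigraded free resolution, and let $B_j$ be a homogeneous basis of $E_j$, where $B_0$ maps to the minimal monomial generators of $J$. Each $g\in B_j$ has multidegree $\one_{W\setminus\Psi_g}$ for some face $\Psi_g\in\Gamma_W$. By Theorem~\ref{thm:er}, the resolution is linear, so
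\[
|\Psi_g|=d-j\qquad\text{for all }g\in B_j .
\]
The coefficient of $g'\in B_{j-1}$ in the differential of $g\in B_j$ is a scalar $c_{g,g'}$ times a monomial, and $c_{g,g'}=0$ unless $\Psi_g\subseteq\Psi_{g'}$.

Let $\CC$ denote the reduced chain complex, and set
\[
D_j=\bigoplus_{g\in B_j}\CC\big(\Gamma_{U\cup\Psi_g}\big).
\]
Define a chain map $D_j\to D_{j-1}$ whose component from $g$ to $g'$ is $c_{g,g'}$ times the inclusion. Define $D_0\to\CC(\Gamma)$ as the sum of the inclusions. We claim that the finite sequence of chain complexes
\[
\cdots\longrightarrow D_1\longrightarrow D_0\longrightarrow\CC(\Gamma)\longrightarrow0
\]
is exact. As a sequence of vector spaces, it splits as a direct sum over the faces $G\in\Gamma$. The face $G$ appears in the summand indexed by $g$ exactly when $\psi:=G\cap W$ is contained in $\Psi_g$. The part of the sequence belonging to $G$ is therefore the part of $E\to J\to0$ of multidegree $\one_{W\setminus\psi}$, where $J$ is one-dimensional because $\psi\in\Gamma_W$. This part is exact, which proves the claim.

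It follows that the total complex of $D$ has the same homology as $\Gamma$. Since $\HH_\rho(\Gamma)\neq0$, there are an index $j$ and an element $g\in B_j$ such that $\HH_{\rho-j}(\Gamma_{Z})\neq0$, where $Z=U\cup\Psi_g$. We compute
\[
|Z|-(\rho-j)-1=(n-|W|)+(d-j)-(\rho-j)-1=n-a-\rho-1=b .
\]
Thus $\beta_{b,Z}\neq0$ by Theorem~\ref{thm:hochster}, and $m'=x_Z$ lies in $L_I$. We have $W\cup Z=[n]$ and $W\cap Z=\Psi_g\in\Gamma$, so $m'$ is a complement of $m$ by~\eqref{eq:meet}.
\end{proof}

The last example shows what our results leave out.

\begin{example}\label{ex:limit}
Let $\Gamma$ be the disjoint union of the two solid triangles $123$ and $456$, so that $\beta_{5,[6]}\neq0$, and take $(a,b)=(2,3)$. No vertex is a facet, so there is no anchor of degree $5$. The sets with a nonzero Betti number in degree $2$ or $3$ are the sets of three or four vertices that meet both triangles. They induce disconnected complexes of positive dimension, which are not Cohen--Macaulay. Hence neither theorem applies, although the answer is positive here: the sets $124$ and $3456$ give the required complements.
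\end{example}

\end{document}
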